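# Crystals with Two Supercharges and Quiver Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that crystals of quiver gauge theories with two supercharges are representations of ordinary quiver Yangians. The quiver of the algebra is obtained by turning the Fermi multiplets into arrows, after adding massive pairs if necessary. The result covers toric Calabi-Yau fourfolds as well as crystals without overlap. The BPS partition function is the norm of a Whittaker vector. For solid partitions, the algebra is the Yangian of the tripled three-loop quiver, and the vacuum charge function is built from triple Gamma functions.

## 1. Introduction

The BPS states on a toric Calabi-Yau (CY) threefold are labelled by molten crystals [1], and these span representations of quiver Yangians [2, 3]. The construction rests on a charge function, which is a vacuum factor times one fixed bond factor for each atom. Its poles are simple and lie exactly at the addable and removable atoms. The relations of the algebra are independent of the state because the bond factor is.

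With two supercharges, crystals still label the Jeffrey-Kirwan (JK) poles [4, 5, 6, 7], but the corresponding Yangian has been missing. Galakhov and Li [8] found a charge function for solid partitions by including factors for clusters of boxes, and charge functions in higher dimensions were studied in [9]. The cluster factors make the effect of adding a box depend on the state. Zhuo, Chen and Zhang [10] then found an obstruction. In their setting, with one state per partition and one pair of single-box currents, a rational charge function with the required poles must change by factors of unbounded degree.

Bao and Yamazaki [7] instead used the whole one-loop determinant to define the double quiver algebras, which are reviewed in [11]. These need extra currents $\widetilde\omega$ for the poles that add no atom, and their raising and lowering currents obey a twisted commutation relation. The review points out the difficulty of obtaining Yangian relations, and asks whether the non-trivial BPS weights could be carried by the states. Formulas for the weights have since appeared in [12]. Other algebraic approaches to $\mathbb C^4$ use vertex operators [13] or Hall algebras [14].

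Here we address both points for the rational partition function in the cyclic chamber.

* The one-loop factor for adding an atom is a ratio $\mathcal A/\mathcal R$, where $\mathcal A$ has poles only at addable atoms and $\mathcal R$ only at removable ones (Theorem 1).
* The product $\mathcal A\mathcal R$ is a charge function with a state-independent bond factor. The crystal is an irreducible representation of a quiver Yangian, with no extra currents and no twist (Theorem 2).
* The JK weights are the norms of the states, and the partition function is the norm of a Whittaker vector (Theorem 3).

The obstruction is avoided because the vacuum factor of an infinite crystal is allowed infinitely many zeros. Finite truncations, which exhaust the crystal, have rational charge functions.

Several ingredients are borrowed. Shaping a crystal by vacuum zeros is due to [3], and the local study of a solid partition along the diagonal direction is close to [8]. Infinite products for the D8-brane occur in [13]. The functions $\mathcal A$ and $\mathcal R$ imitate the $Y$-observables of [15], and Theorem 3 follows the pattern of [16, 17]. To our knowledge, the factorization and the resulting representations are new.

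## 2. Crystal Melting and One-Loop Determinants

### 2.1 The one-loop determinant

Consider a quiver with unitary gauge nodes $a$, chiral multiplets $I$ and Fermi multiplets $\tau$. We fix an orientation for each Fermi, and assume that adjoint edges have non-zero weights. A theory with four supercharges is included by decomposing its multiplets.

We use the rational determinant of [11]. A chiral from $b$ to $a$ contributes factors $(u^{(a)}_i-u^{(b)}_j-\epsilon_I)^{-1}$, a Fermi contributes $-(u^{(a)}_i-u^{(b)}_j-\epsilon_\tau)$, and a vector multiplet contributes $-(u^{(a)}_i-u^{(a)}_j)$ for $i\neq j$. Two variables of colours $a,b$ with difference $z$ therefore interact through

$$
\widetilde\phi^{ab}(z)=(-z^2)^{\delta_{ab}}\,
\frac{\prod_{\tau:a\to b}(z+\epsilon_\tau)\prod_{\tau:b\to a}(\epsilon_\tau-z)}
{\prod_{I:a\to b}(-z-\epsilon_I)\prod_{I:b\to a}(z-\epsilon_I)}
=\widetilde\phi^{ba}(-z).\tag{1}
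$$

Let $\mathcal C$ be a finite set of atoms $y$, each with a colour $b$ and a position $\epsilon_y\in\mathbb C$. For any family of functions $F^{ab}$ we write

$$
F^{(a)}_{\mathcal C}(z)=\prod_{y\in\mathcal C}F^{ab}(z-\epsilon_y).
$$

Adding a variable $z$ of colour $a$ multiplies the integrand by

$$
\widetilde\Psi^{(a)}_{\mathcal C}(z)=\widetilde\psi^{(a)}_0(z)\,\widetilde\phi^{(a)}_{\mathcal C}(z).\tag{2}
$$

The rational function $\widetilde\psi^{(a)}_0$ collects the framing and the constant factors of the adjoint edges.

### 2.2 Crystals

A *crystal* $\mathcal M$ will be a partially ordered set of atoms in which each atom has finitely many atoms below it. A *molecule* is a finite, downward closed subset. An atom is *addable* or *removable* if adding or removing it gives another molecule.

An edge *joins* $y$ to $x$ if it runs from the colour of $y$ to that of $x$ and has weight $\epsilon_x-\epsilon_y$. We require:

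* **(P1)** If $x$ covers $y$, then a chiral joins $y$ to $x$.
* **(P2)** Two atoms are comparable if an edge joins one to the other, or if they have the same colour and position.

For the crystals below, $\widetilde\Psi_{\mathcal C}$ has a simple pole at each addable atom. The iterated residue prescription of [6, 7] for $\eta=(1,\dots,1)$ then reads

$$
w(\emptyset)=1,\qquad w(\mathcal C+x)=w(\mathcal C)\operatorname*{Res}_{z=\epsilon_x}\widetilde\Psi^{(a)}_{\mathcal C}(z),\qquad
\mathcal Z(\mathbf t)=\sum_{\mathcal C}w(\mathcal C)\,\mathbf t^{\mathcal C}.\tag{3}
$$

Here $a$ is the colour of $x$, and $\mathbf t^{\mathcal C}=\prod_a t_a^{N_a}$ records the numbers of atoms of each colour. We take (3) as the definition of the BPS partition function.

The weight does not depend on the order of growth. Two orders differ by exchanges of consecutive incomparable atoms, and for such a pair the symmetric factor (1) is finite and non-zero by (P2).

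We consider two classes of crystals.

**Crystals without overlap.** Call a chiral a *bond* if it realizes some covering relation. The first class consists of the crystals such that:

* **(N1)** Distinct atoms differ in colour or position.
* **(N2)** $\widetilde\Psi_{\mathcal C}$ has a simple pole at each addable atom.
* **(N3)** Whenever a bond joins $y$ to $x$, we have $y<x$.

For two supercharges, this is the no-overlap setting of [7, 11] in which every molecule contributes. There the chirals generate the order, which gives (P1) and (N3). A Fermi joining two incomparable atoms would contradict (N2), so (P2) holds as well.

**Toric fourfolds.** In a brane brick model [18], each Fermi has two binomial *terms* $J$ and $E$, running in opposite directions. Orienting the Fermi means choosing one of them, whose direction and weight it inherits. The chirals have weights $\lambda_I$ in a lattice $L$.

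A *site* is a pair $(a,\lambda)$ of a node and an element of $L$. We write $x\le y$ if a path of chirals leads from $x$ to $y$. The crystal consists of the sites above $o=(a_0,0)$, where $a_0$ is the framed node. We assume:

* **(T1)** The quiver is connected, its closed paths span a lattice of rank four, and some linear function on $L$ is positive on all chirals. Two paths with the same endpoints and weight are related by a chain of substitutions, each replacing one monomial of a term by the other.
* **(T2)** There is $\gamma\in L$ such that $\lambda_J+\lambda_E=\gamma$ for every Fermi, and every chiral is part of a longer closed path of weight $\gamma$.

For each chiral $I$, introduce a conjugate $\bar I$ with the opposite direction and weight $\gamma-\lambda_I$. The chirals, their conjugates and all the terms will be called *links*. The involution $\ell\mapsto\bar\ell$ exchanges $I$ with $\bar I$ and $J$ with $E$.

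Let $\mathcal L_a$ be the set of links ending at $a$. For a site $c$ of colour $a$ and $\ell\in\mathcal L_a$, let $c-\ell$ be the site from which $\ell$ leads to $c$. Every link is realized by a path, so

$$
c-\gamma<c-\ell<c.\tag{4}
$$

Put $\sigma(\ell)=-1$ for terms and $\sigma(\ell)=1$ for the other links, and let $[\,\cdot\,]$ denote the indicator of a statement. The last assumption is:

* **(T3)** For every site $c$ of colour $a$,
$$
[c\in\mathcal M]-\sum_{\ell\in\mathcal L_a}\sigma(\ell)\,[c-\ell\in\mathcal M]+[c-\gamma\in\mathcal M]=\delta_{c,o}.
$$

These conditions are what we mean by a consistent model. In particular, (T3) is the Euler characteristic, weight by weight, of the standard resolution of a simple module over a four-dimensional CY algebra. For abelian orbifolds of $\mathbb C^4$, this is the Koszul complex. For $X\times\mathbb C$, the conditions follow from the cancellation and CY properties of a consistent brane tiling for $X$ [19, 20].

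The numerical weights are given by a homomorphism $\epsilon:L\to\mathbb C$ with kernel $\mathbb Z\gamma$. Thus the atoms $x$ and $x+\gamma$ have the same colour and position, and (N1) fails. Condition (P1) is clear, and (P2) follows from (4). We take

$$
\widetilde\psi_0^{(a)}(z)=p_a(z)\,z^{-\delta_{a,a_0}},
$$

where the polynomial $p_a$ contains the framing Fermis and the constant factors. We assume that it does not vanish at any atom.

### 2.3 Factorizing the one-loop determinant

Choose an integer $\kappa_I\ge0$ for each chiral, and set

$$
\rho^{ab}(z)=\frac{1}{z^{\delta_{ab}}}\,
\frac{\prod_{I:a\to b}(-z-\epsilon_I)^{1+\kappa_I}}
{\prod_{I:b\to a}(z-\epsilon_I)^{\kappa_I}\prod_{\tau:b\to a}(\epsilon_\tau-z)},
\qquad
\alpha^{ab}(z)=\frac1{\rho^{ba}(-z)}.\tag{5}
$$

Let $\widehat Q$ be the quiver with $1+2\kappa_I$ copies of each chiral and one arrow for each oriented Fermi. It is obtained by adding $\kappa_I$ massive chiral-Fermi pairs parallel to $I$, and then regarding all Fermis as arrows. Direct multiplication gives

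$$
\frac{\alpha^{ab}}{\rho^{ab}}=\widetilde\phi^{ab},\qquad
\varphi^{ab}(z):=\alpha^{ab}(z)\rho^{ab}(z)
=s_{ab}\,\frac{\prod_{h:a\to b}(z+\epsilon_h)}{\prod_{h:b\to a}(z-\epsilon_h)}.\tag{6}
$$

Here $h$ runs over the arrows of $\widehat Q$. The sign $s_{ab}$ is $-1$ raised to the sum of $\delta_{ab}$, the number of chirals $a\to b$ and the number of Fermis $b\to a$. Thus $\varphi^{ab}$ is the usual bond factor of $\widehat Q$. Since $\rho^{aa}$ has a simple pole at $0$, we have $\varphi^{aa}(0)=-1$.

A *vacuum datum* $g$ assigns to each colour $a$ and each point $u\in\mathbb C$ a non-zero holomorphic germ $g^{(a)}$ at $u$. Polynomials and entire functions are examples. Define, germ by germ,

$$
\mathcal A^{(a)}_{\mathcal C}=g^{(a)}\widetilde\psi^{(a)}_0\alpha^{(a)}_{\mathcal C},\qquad
\mathcal R^{(a)}_{\mathcal C}=g^{(a)}\rho^{(a)}_{\mathcal C}.
$$

Each has finitely many poles. By (6),

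$$
\widetilde\Psi^{(a)}_{\mathcal C}=\frac{\mathcal A^{(a)}_{\mathcal C}}{\mathcal R^{(a)}_{\mathcal C}},\qquad
\Psi^{(a)}_{\mathcal C}:=\mathcal A^{(a)}_{\mathcal C}\mathcal R^{(a)}_{\mathcal C}
=\big(g^{(a)}\big)^2\,\widetilde\psi^{(a)}_0\,\varphi^{(a)}_{\mathcal C}.\tag{7}
$$

We call $(\kappa,g)$ *adapted* to a crystal if, for every molecule and colour, the orders of vanishing satisfy

$$
(\operatorname{ord}\mathcal A,\operatorname{ord}\mathcal R)=
\begin{cases}(-1,0)&\text{at the position of an addable atom},\\
(0,-1)&\text{at the position of a removable atom},\end{cases}\tag{8}
$$

and are both non-negative at all other points. The poles of $\Psi$ are then simple and lie exactly at the addable and removable atoms. The inadmissible poles of $\widetilde\Psi$, which required the currents $\widetilde\omega$ in [7], are zeros of $\mathcal R$.

**Theorem 1.** *Let $\mathcal M$ be a crystal in either class, with any orientation of the Fermis. There is a pair $(\kappa,g)$ adapted to $\mathcal M$. Moreover, every molecule is contained in a finite molecule $\mathcal M'$ which, regarded as a crystal, has an adapted pair with the same $\kappa$ and polynomial $g$.*

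**Proof for toric fourfolds.** For a function $f$ on links and a set $K$ of links, write $f(K)=\sum_{\ell\in K}f(\ell)$.

*Step 1: columns.* Fix a molecule $\mathcal C$, a colour $a$ and a point $u$. Suppose first that no atom has colour $a$ and position $u$. Following a link from an atom gives another atom, so $\rho^{(a)}_{\mathcal C}$, $\alpha^{(a)}_{\mathcal C}$ and $\widetilde\psi^{(a)}_0$ are regular at $u$. We take $g^{(a)}=1$ there.

Otherwise, the atoms of this colour and position form a *column* $c_0,c_0+\gamma,\dots$, which has a first element by positivity. The molecule contains the first $k$ of them, for some $k\geq0$. Put $c=c_0+k\gamma$.

Call an atom *vacant* if it is not in $\mathcal C$. Every site above a vacant atom is a vacant atom. Define

$$
K=\{\ell\in\mathcal L_a: c-\ell\text{ is vacant}\},\qquad
K_0=\{\ell\in\mathcal L_a: c_0-\ell\in\mathcal M\}.
$$

Thus $K_0$ is the value of $K$ for the empty molecule. Applying (T3) at $c_0+\gamma$ and at $c_0$ gives

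$$
\sigma(\mathcal L_a)=2,\qquad \sigma(K_0)=1-\delta_{c_0,o}.\tag{9}
$$

In particular, $K_0\ne\mathcal L_a$.

Only $c$ can be addable in this column. It is addable exactly when $K=\emptyset$, because a path from a vacant atom to $c$ has a vacant penultimate site.

Only $c-\gamma$ can be removable, and this requires $k\ge1$. If it is removable, all sites above it are vacant, so $K=\mathcal L_a$ by (4). Conversely, suppose $K=\mathcal L_a$. Then $k\ge1$, since $k=0$ would give $K\subseteq K_0$. All the successors $c-\bar I$ of $c-\gamma$ are vacant, so it is removable.

Next, consider the sites $c_0-\ell+j\gamma$ for a fixed $\ell\in\mathcal L_a$. By (4), they are atoms for $j\ge1$ and are not atoms for $j<0$. The atoms with $j<k$ belong to $\mathcal C$, and those with $j>k$ are vacant. Hence the number of these sites in $\mathcal C$ is

$$
k+[\ell\in K_0]-[\ell\in K].\tag{10}
$$

*Step 2: orders.* Set

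$$
m(I)=-\kappa_I,\qquad m(\bar I)=1+\kappa_I.
$$

On terms, let $m=-1$ for the chosen term of each Fermi and $m=0$ for the other. Put $\bar m(\ell)=m(\bar\ell)$, so that $m+\bar m=\sigma$. Since $\epsilon_{\bar\ell}=-\epsilon_\ell$, equation (5) reads

$$
\rho^{ab}=\pm z^{-\delta_{ab}}\prod_{\ell:b\to a}(z-\epsilon_\ell)^{m(\ell)},\qquad
\alpha^{ab}=\pm z^{\delta_{ab}}\prod_{\ell:b\to a}(z-\epsilon_\ell)^{-\bar m(\ell)}.
$$

Suppose that

$$
m(\mathcal L_a)=1\quad\text{for all }a.\tag{11}
$$

Then $\bar m(\mathcal L_a)=1$ by (9). The dependence on $k$ in (10) now cancels against the $k$ atoms of the column itself, and at $u$ we obtain

$$
\operatorname{ord}\rho_{\mathcal C}=m(K_0)-m(K),\qquad
\operatorname{ord}\alpha_{\mathcal C}=\bar m(K)-\bar m(K_0).
$$

Also, $\operatorname{ord}\widetilde\psi_0=\sigma(K_0)-1$ by (9). If we choose

$$
\operatorname{ord}g=-m(K_0),\tag{12}
$$

it follows that

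$$
\operatorname{ord}\mathcal A=\bar m(K)-1,\qquad \operatorname{ord}\mathcal R=-m(K).\tag{13}
$$

For $K=\emptyset$ and $K=\mathcal L_a$, these are the values in (8). It remains to arrange (11) together with

$$
m(K)\le0,\qquad \bar m(K)\ge1\tag{14}
$$

for every proper non-empty $K$ that occurs. Since $K_0\neq\mathcal L_a$, the order (12) is then non-negative.

*Step 3: the choice of $\kappa$.* Let $d_a$ be the number of chirals leaving $a$, and $r_a$ the number of oriented Fermis ending at $a$. Condition (11) says

$$
\sum_{I\text{ leaving }a}\kappa_I-\sum_{I\text{ entering }a}\kappa_I=1-d_a+r_a.
$$

The right-hand sides add up to zero, as one sees by summing $\sigma(\mathcal L_a)=2$ over $a$. The quiver is connected, so there is a solution in integers, possibly negative.

Let $\mu_I$ be the number of closed paths of weight $\gamma$ whose last chiral is $I$. By cyclic rotation, it is also the number whose first chiral is $I$. It is finite by (T1) and positive by (T2). For $K\subseteq\mathcal L_a$, put

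$$
\Delta(K)=\sum_{I\in K}\mu_I-\sum_{\bar I\in K}\mu_I.
$$

Replacing $\kappa$ by $\kappa+n\mu$ lowers $m(K)$ by $n\Delta(K)$ and raises $\bar m(K)$ by the same amount. Both sums in $\Delta(\mathcal L_a)$ count the closed paths of weight $\gamma$ based at $a$, so (11) is preserved.

We claim that $\Delta(K)\ge1$ for every proper non-empty $K$ that occurs. Lift each of these closed paths to a walk from $c-\gamma$ to $c$. If its first and last chirals are $I$ and $I'$, its first and last interior sites are $c-\bar I$ and $c-I'$. Once a walk reaches a vacant atom, it stays among vacant atoms. Therefore $\Delta(K)$ counts the walks whose last interior site is vacant and whose first is not.

Suppose $\Delta(K)=0$. Then each walk has either all or none of its interior sites vacant. A substitution as in (T1) changes only a proper subpath, because no term has weight $\gamma$. The two walks thus share an interior site and are of the same kind. By (T1), all the walks are of the same kind.

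Every $c-\ell$ is an interior site of some walk, by (4). Hence $K$ is empty or equal to $\mathcal L_a$, which proves the claim.

There are finitely many subsets $K$. For large $n$, we therefore have both $\kappa\ge0$ and (14).

*Step 4: truncation.* Let $S$ consist of the column of $o$ and the columns meeting the given molecule. Let $\mathcal M'$ be the union of all molecules contained in these columns.

If $\mathcal M'$ were infinite, it would contain a whole column. By (T2), any chiral can be traversed backwards at the cost of adding $\gamma$, so every atom lies below some atom of that column. This would give $\mathcal M'=\mathcal M$, which has infinitely many columns by (T1). Thus $\mathcal M'$ is finite.

Choose polynomials $g^{(a)}$ with zeros of order $-m(K_0)$ at the columns in $S$, and of order $1-m(K_0)$ at the finitely many other columns linked to $S$. On $S$, equation (13) is unchanged. At the other linked columns, both orders increase by one and become non-negative. Elsewhere, all factors are regular. Finally, an atom addable to $\mathcal C\subseteq\mathcal M'$ belongs to $\mathcal M'$ exactly when its column is in $S$. The pair is therefore adapted to $\mathcal M'$. ∎

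**Proof for crystals without overlap.** Take $\kappa_I=n$ for bonds and $\kappa_I=0$ otherwise. Fix an atom $x$.

By (P2), if $x$ is addable to $\mathcal C$, the atoms of $\mathcal C$ joined to or from $x$ are precisely those such atoms that lie below $x$. The orders of $\rho_{\mathcal C}$ and $\alpha_{\mathcal C}$ at $\epsilon_x$ are therefore the same for all these $\mathcal C$. Choose the order of $g$ so that $\mathcal R$ has order zero. Then $\mathcal A$ has order $-1$ by (N2). Adding $x$ changes the two orders to $(0,-1)$, by (5).

For a general molecule, (5) and (N3) show that each order differs from its value in the addable case by $n\beta+r$. Here $\beta$ is the number of bonds from $x$ to atoms in $\mathcal C$, plus the number of bonds to $x$ from atoms outside $\mathcal C$. By (N1), $|r|$ is bounded by a constant depending only on the quiver.

If $x$ is neither addable nor removable, then $\beta\ge1$ by (P1). Both orders are thus non-negative for large $n$, uniformly in $x$ and $\mathcal C$. In particular, $g=\mathcal R_\emptyset$ is holomorphic at $\epsilon_x$.

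At a point that is not the position of an atom of the given colour, the pole orders of $\rho_{\mathcal C}$ and $\widetilde\psi_0\alpha_{\mathcal C}$ are bounded independently of $\mathcal C$, again by (N1). We cancel them with zeros of $g$.

Any molecule is itself a crystal of this class, and the same $\kappa$ works for it. It requires only finitely many zeros, so $g$ can be a polynomial. ∎

## 3. Quiver Algebras

### 3.1 Quiver Yangians

Write $\varphi^{ab}=P_{ab}/D_{ab}$ as in (6), with the sign included in the numerator. The quiver Yangian $\mathsf Y(\widehat Q)$ [2, 21] is generated by the modes of

$$
e^{(a)}(z)=\sum_{n\ge0}\frac{e^{(a)}_n}{z^{n+1}},\qquad
f^{(a)}(z)=\sum_{n\ge0}\frac{f^{(a)}_n}{z^{n+1}},\qquad
\psi^{(a)}(z)=\sum_{n\in\mathbb Z}\frac{\psi^{(a)}_n}{z^{n+1}}.
$$

The $\psi$-modes commute with each other. With $P=P_{ab}(z-w)$ and $D=D_{ab}(z-w)$, the other relations are

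$$
\begin{aligned}
D\,\psi^{(a)}(z)e^{(b)}(w)&\simeq P\,e^{(b)}(w)\psi^{(a)}(z),\\
P\,\psi^{(a)}(z)f^{(b)}(w)&\simeq D\,f^{(b)}(w)\psi^{(a)}(z),\\
D\,e^{(a)}(z)e^{(b)}(w)&\simeq P\,e^{(b)}(w)e^{(a)}(z),\\
P\,f^{(a)}(z)f^{(b)}(w)&\simeq D\,f^{(b)}(w)f^{(a)}(z),\\
\big[f^{(b)}_n,e^{(a)}_m\big]&=\delta_{ab}\,\psi^{(a)}_{m+n}.
\end{aligned}\tag{15}
$$

The symbol $\simeq$ equates the coefficients of $z^{-m-1}w^{-n-1}$, with $m,n$ in the ranges of the modes of the two currents. Each relation is a finite sum. We use ordinary commutators; the graded conventions differ by signs and Klein factors $(-1)^{N_a}$.

The modes $\psi_n$ range over all integers, as in the Cartan doubled Yangian of [22]. The shifted quiver Yangians of [3] are the quotients in which they vanish for sufficiently negative $n$.

**Crystal representations.** Fix a crystal with an adapted pair $(\kappa,g)$. For an atom $x$ of colour $a$ addable to $\mathcal C$, put

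$$
E(\mathcal C,x)=\mathcal R^{(a)}_{\mathcal C}(\epsilon_x),\qquad
F(\mathcal C,x)=\operatorname*{Res}_{z=\epsilon_x}\mathcal A^{(a)}_{\mathcal C}(z).
$$

Both numbers are non-zero. By (7),

$$
EF=\operatorname*{Res}_{z=\epsilon_x}\Psi^{(a)}_{\mathcal C},\qquad
F/E=\operatorname*{Res}_{z=\epsilon_x}\widetilde\Psi^{(a)}_{\mathcal C}.\tag{16}
$$

On the space $V$ spanned by the molecules, define

$$
\begin{aligned}
\psi^{(a)}_n|\mathcal C\rangle&=\sum_{u\in\mathbb C}\operatorname*{Res}_{z=u}\big(z^n\Psi^{(a)}_{\mathcal C}(z)\big)\,|\mathcal C\rangle,\\
e^{(a)}_n|\mathcal C\rangle&=\sum_{x\text{ addable}}\epsilon_x^n\,E(\mathcal C,x)\,|\mathcal C+x\rangle,\\
f^{(a)}_n|\mathcal C\rangle&=\sum_{x\text{ removable}}\epsilon_x^n\,F(\mathcal C-x,x)\,|\mathcal C-x\rangle,
\end{aligned}\tag{17}
$$

where $x$ has colour $a$. All sums are finite. If $g$ is entire, the eigenvalue of $\psi^{(a)}(z)$ is the Laurent expansion of $\Psi^{(a)}_{\mathcal C}$ for large $|z|$.

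**Theorem 2.** *Equations (17) define an irreducible representation of $\mathsf Y(\widehat Q)$. For each truncation $\mathcal M'$ in Theorem 1, they give a finite-dimensional irreducible representation of a shifted quiver Yangian, with rational charge functions.*

**Proof.** Adding an atom $y$ of colour $b$ gives

$$
D_{ab}(z-\epsilon_y)\Psi^{(a)}_{\mathcal C+y}(z)=P_{ab}(z-\epsilon_y)\Psi^{(a)}_{\mathcal C}(z).
$$

Multiplying by $z^m$ and summing residues proves the first two relations in (15).

Let $x$ and $y$ be distinct atoms of colours $a$ and $b$, both addable to $\mathcal C$, and put $u=\epsilon_x-\epsilon_y$. They are incomparable, so none of the factors in (5) vanishes at $u$, by (P2). Hence

$$
E(\mathcal C+y,x)=\rho^{ab}(u)E(\mathcal C,x),\qquad
F(\mathcal C+y,x)=\alpha^{ab}(u)F(\mathcal C,x).\tag{18}
$$

Using $\alpha^{ab}(u)\rho^{ba}(-u)=1$, we find

$$
\frac{E(\mathcal C+y,x)E(\mathcal C,y)}{E(\mathcal C+x,y)E(\mathcal C,x)}
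=\varphi^{ab}(u)
=\frac{F(\mathcal C+y,x)F(\mathcal C,y)}{F(\mathcal C+x,y)F(\mathcal C,x)}.
$$

These are the $ee$ and $ff$ relations for two atoms that can be added in either order.

If only one order is possible, one atom covers the other. When $x$ covers $y$, (P1) gives $D_{ab}(u)=0$. When $y$ covers $x$, it gives $P_{ab}(u)=0$. In both relations, the vanishing polynomial multiplies the only term that is present.

For the last relation, consider an off-diagonal matrix element, from $\mathcal C+y$ to $\mathcal C+x$ with $x\neq y$. The intersection and union of two molecules are molecules, so both orders of the operators contribute. They cancel, since (18) gives

$$
E(\mathcal C+y,x)F(\mathcal C+x,y)
=\rho^{ab}(u)\alpha^{ba}(-u)\,E(\mathcal C,x)F(\mathcal C,y)
=E(\mathcal C,x)F(\mathcal C,y).
$$

Diagonal elements occur only for $a=b$. By (16), they equal

$$
\sum_{x\text{ addable}}\epsilon_x^{m+n}\operatorname*{Res}_{z=\epsilon_x}\Psi^{(a)}_{\mathcal C}
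-\sum_{x\text{ removable}}\epsilon_x^{m+n}\operatorname*{Res}_{z=\epsilon_x}\Psi^{(a)}_{\mathcal C-x}.
$$

Since $\varphi^{aa}(0)=-1$, the residue of $\Psi_{\mathcal C-x}$ at $\epsilon_x$ is minus that of $\Psi_{\mathcal C}$. The function $\Psi_{\mathcal C}$ has no other poles, so the total is the eigenvalue of $\psi^{(a)}_{m+n}$.

For irreducibility, note that by (P2) at most one addable atom has a given colour and position. A molecule is therefore determined by the sequence of colours and positions in any order of its growth. By polynomial interpolation, a combination of the $e_n$ or of the $f_n$ selects one position out of any finite set.

Given a non-zero vector, choose a largest molecule in its support and remove its atoms one at a time with such combinations. All other molecules in the support are annihilated, leaving a non-zero multiple of $|\emptyset\rangle$. In the same way, the $e_n$ produce every molecule from $|\emptyset\rangle$.

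For a truncation, there are finitely many charge functions and they are rational. Thus $\psi_n$ acts by zero for sufficiently negative $n$. ∎

### 3.2 BPS partition functions

The product in (16) fixed the algebra. The ratio will fix the norms. Let $\mathcal A^{(a)}_n$ be the diagonal operator obtained by replacing $\Psi$ with $\mathcal A$ in the first line of (17).

**Theorem 3.** *There is a unique symmetric bilinear form on $V$ for which $\langle\emptyset|\emptyset\rangle=1$ and $e^{(a)}_n$ is adjoint to $f^{(a)}_n$. It is*

$$
\langle\mathcal C|\mathcal C'\rangle=\delta_{\mathcal C\mathcal C'}\,w(\mathcal C).
$$

*There is also a unique formal sum $|W\rangle=|\emptyset\rangle+\cdots$ satisfying the Whittaker conditions*

$$
f^{(a)}_n|W\rangle=t_a\,\mathcal A^{(a)}_n|W\rangle\qquad(n\ge0).
$$

*Its norm is the BPS partition function:*

$$
\langle W|W\rangle=\mathcal Z(\mathbf t^2),\qquad \mathbf t^2=(t_a^2)_a.
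$$

**Proof.** For the stated form, adjointness amounts to

$$
E(\mathcal C,x)\,w(\mathcal C+x)=F(\mathcal C,x)\,w(\mathcal C).
$$

This follows from (3) and (16). The form is unique because the $e_n$ generate $V$ from $|\emptyset\rangle$, while the $f_n$ annihilate $|\emptyset\rangle$.

Write $|W\rangle=\sum_{\mathcal C}W_{\mathcal C}|\mathcal C\rangle$. The poles of $\mathcal A_{\mathcal C}$ are exactly the addable atoms, so the Whittaker conditions become

$$
\sum_{x\text{ addable of colour }a}\epsilon_x^n\,F(\mathcal C,x)\,\big(W_{\mathcal C+x}-t_aW_{\mathcal C}\big)=0\qquad(n\geq0).
$$

The positions are distinct and the coefficients $F$ are non-zero. Hence $W_{\mathcal C+x}=t_aW_{\mathcal C}$, and $W_{\mathcal C}=\mathbf t^{\mathcal C}$. Taking the norm gives (3) with $\mathbf t$ replaced by $\mathbf t^2$. ∎

In particular, any finite order of $\mathcal Z$ can be computed in a finite-dimensional representation, by taking a large enough truncation.

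**Example: $X\times\mathbb C$.** Let $X$ be a toric CY threefold with a consistent tiling. The fourfold quiver has the arrows $I$ of $X$ and an adjoint $\Phi$ at each node. Each $I$ has a Fermi, with $J_I$ its $F$-term and $E_I$ its commutator with $\Phi$. The crystal is $\mathcal M_X\times\mathbb Z_{\ge0}$, where $\mathcal M_X$ is the three-dimensional crystal.

Orient the Fermis by their $J$-terms and take $\kappa=0$. Then

$$
\begin{aligned}
\bar m(K)&=[\Phi\in K]+\#\{I\in K\}-\#\{E_I\in K\},\\
m(K)&=[\bar\Phi\in K]+\#\{\bar I\in K\}-\#\{J_I\in K\},
\end{aligned}
$$

so (11) holds. We check (14) for proper non-empty $K$, using that vacancy passes upwards.

* If $E_I\in K$, then both $I$ and $\Phi$ belong to $K$. Since $K$ contains a chiral, $\bar m(K)\ge1$ whether or not $\Phi\in K$.
* If $\bar I\in K$, then $J_I\in K$. This gives $m(K)\le0$ when $\bar\Phi\notin K$. When $\bar\Phi\in K$, all the $J_I$ ending at $a$ belong to $K$. Some $\bar I$ does not, since $K$ is proper, and again $m(K)\le0$.

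No massive pairs are needed, and $\widehat Q$ is the *tripled quiver* of $X$. Its arrows are $I$, the reversed arrows $I^*$ and the loops $\Phi$, with $\epsilon_I+\epsilon_{I^*}+\epsilon_\Phi=0$.

By (9) and (12), the order of $g$ is $\bar m(K_0)-1+\delta_{c_0,o}$. It vanishes if $c_0=(y,j)$ with $j\ge1$. For $c_0=(y,0)$ with $y\ne o$, it is

$$
\operatorname{ord}g=\#\{\text{arrows entering }y\text{ from atoms of }\mathcal M_X\}-1,\tag{19}
$$

and at $o$ it is zero. Choose the weights with $\operatorname{Re}\epsilon_I>0$ for all arrows of $X$. The positions of $\mathcal M_X$ are then discrete, and the Weierstrass theorem provides entire functions $g^{(a)}$. The full four-dimensional crystal thus has meromorphic charge functions.

Now let $p_{a_0}$ have a simple zero at $\epsilon_\Phi$. This raises the order of $\mathcal A$ in one column and removes the pole at $(o,1)$. The same pair is then adapted to $\mathcal M_X\times\{0\}$. Up to signs depending only on the ranks, the integrand becomes the four-supercharge determinant of [11] with refinement parameter $-\epsilon_\Phi$. Theorem 3 therefore also expresses the refined partition function of $X$ as a norm, for the same algebra.

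**Example: solid partitions.** Take $X=\mathbb C^3$. Write $\epsilon_4=-\epsilon_1-\epsilon_2-\epsilon_3$ and $\epsilon_{ij}=\epsilon_i+\epsilon_j$. The quiver $\widehat Q$ has seven loops, and

$$
\varphi(z)=\prod_{i=1}^4\frac{z+\epsilon_i}{z-\epsilon_i}\prod_{1\le i<j\le3}\frac{z+\epsilon_{ij}}{z-\epsilon_{ij}}.
$$

By (19), the order of $g$ at $b_1\epsilon_1+b_2\epsilon_2+b_3\epsilon_3$, for non-zero $b\in\mathbb Z^3_{\geq 0}$, is one less than the number of non-zero $b_i$.

Let $\Gamma_3$ be the Barnes triple Gamma function with periods $\epsilon_1,\epsilon_2,\epsilon_3$. It has no zeros and has simple poles at the points $-\sum b_i\epsilon_i$, for $b\in\mathbb Z^3_{\geq 0}$. We may therefore take

$$
g(z)=\frac{\Gamma_3(\epsilon_1+\epsilon_2+\epsilon_3-z)}{\Gamma_3(\epsilon_{12}-z)\,\Gamma_3(\epsilon_{13}-z)\,\Gamma_3(\epsilon_{23}-z)}.
$$

With an anti-D8-brane of generic mass $v$, the charge function of a solid partition $\pi$ is

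$$
\Psi_\pi(z)=\frac{\epsilon_{12}\epsilon_{13}\epsilon_{23}}{\epsilon_1\epsilon_2\epsilon_3\epsilon_4}\,\frac{v-z}{z}\,g(z)^2\prod_{x\in\pi}\varphi(z-\epsilon_x).\tag{20}
$$

For instance, $g^2$ has a double zero at $\epsilon_{12}$. Each of the boxes at $0,\epsilon_1,\epsilon_2$ contributes one pole there, so the pole first appears when all three are present.

The norm of the Whittaker vector is the rational Magnificent Four series [4]. Step 4 of Theorem 1 also applies to any rectangular box, so the solid partitions inside it span an irreducible representation of a shifted Yangian. For an abelian orbifold of $\mathbb C^4$, the crystal and its links are those of $\mathbb C^4$ with colours added. The same argument gives $\kappa=0$, and the zeros of $g$ are distributed among the colours.

**Necessity of infinitely many zeros.** The following short argument, in the spirit of [8, 10], shows that the vacuum factor in (20) cannot be made rational. Suppose that a rational vacuum factor and some rational bond factor gave simple poles at all addable and removable boxes.

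Let $d(\lambda)$ be the pole order of the bond factor at $\epsilon(\lambda)$. Adding a box preserves its own simple pole and those of the other addable boxes. Thus $d$ vanishes at $0$ and at all differences of incomparable boxes. Modulo $\gamma$, it is supported on the indicator vectors of the proper non-empty subsets $T\subset\{1,2,3,4\}$.

Choose $c_0$ with proper non-empty support $U$, away from the finitely many zeros and poles of the vacuum factor. Applying (10) when $c_0+k\gamma$ is addable gives

$$
k\sum_Td(T)+\sum_{T\subseteq U}d(T)=1\qquad\text{for all }k\ge0.
$$

The case $k=0$, for all $U$, forces $d(T)=(-1)^{|T|-1}$. Then $\sum_Td(T)=4-6+4=2$, which contradicts the case $k=1$.

**Remaining questions.** For a general toric fourfold, we have obtained rational charge functions on an exhausting family of truncations. For the infinite crystal, the vacuum datum is only known to exist as a family of germs. We have produced entire functions for $X\times\mathbb C$ and for abelian orbifolds, but not in general.

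The quiver $\widehat Q$ depends on the Fermi orientations and on $\kappa$, although the norms do not depend on $\kappa$. It would be useful to find a preferred choice and to derive it from the quantum mechanics. We have also not treated non-cyclic chambers or the trigonometric and elliptic algebras.
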